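\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{agreement}[theorem]{Agreement}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Di}{\mathsf{D}}
\newcommand{\FM}{\mathsf{F}}
\newcommand{\Fl}{\mathsf{R}}
\newcommand{\Po}{\mathsf{P}}
\newcommand{\Qo}{\mathsf{Q}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
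\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator*{\holim}{holim}

\title[Higher order stabilisation]{Higher order stabilisation and the unstable part of the periodic table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $k$-tuply monoidal $n$-categories, and more generally $E_k$-algebras in a symmetric monoidal $\infty$-category with $n$-truncated mapping spaces, outside the stable range of Baez and Dolan. We prove that an $E_{a+k}$-algebra is the same as a compatible family of $E_{a+j}$-algebras indexed by the subspaces of $\RR^k$ of dimension $j\le d$, provided $a(d+1)+d(d+3)/2\ge n+2$. The bound is sharp for all $a$ and $d$, already for groupal $n$-groupoids.

For $d=0$ this is the stabilisation hypothesis. For $d=1$ it describes a metastable range, twice as long as the stable one, in which a symmetry is a homotopy fixed point for the reversal of a higher braiding. For $a=0$ it shows that the $n$-th column of the periodic table, which becomes constant only in row $n+2$, is determined by about $\sqrt{2n}$ of its rows together with their orthogonal symmetries.
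\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Batanin and White \cite{BW} deduced the stabilisation hypothesis of Baez and Dolan \cite{BD} from a homotopy theory of higher braided operads, for a large class of models of weak $n$-categories. Other proofs can be found in \cite{Bat,GH,HA,Sim}. The hypothesis concerns the \emph{periodic table}, whose entry in row $k$ and column $n$ is the theory of $k$-tuply monoidal $n$-categories, that is, of $E_k$-algebras in weak $n$-categories. It asserts that the $n$-th column is constant from row $n+2$ onwards. All that matters about $n$-categories here is that their mapping spaces are $n$-truncated, and we call any symmetric monoidal $\infty$-category $\C$ with this property \emph{$n$-truncated}. Examples are weak $n$-categories, homotopy $n$-types, spectra with homotopy groups in degrees $0,\dots,n$, and the $\infty$-categories underlying the truncated model categories considered in \cite{BW}.

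The hypothesis says nothing about the rows $k<n+2$, which is where the higher braidings live. In the first columns these rows follow a simple pattern. A symmetry on a monoidal category is a braiding equal to its reverse \cite{JS}. A syllepsis on a braided monoidal bicategory is an isomorphism from the braiding to its reverse, and a symmetry is a syllepsis which is equal to its own reverse \cite{DS}. Stenzel \cite{Ste} has verified that these notions agree with the operadic ones. So for $n\le2$ everything after the second row is expressed by braidings and the operation of reversal. The problem addressed in this paper is to find how far such a description remains valid, and what takes its place in the rest of the table.

To state the answer we index the rows by inner product spaces. Fix $a\ge0$ and let $\Phi_a(V)$ be the $\infty$-category of algebras in $\C$ over the operad of little discs in $\RR^a\oplus V$. An algebra can be restricted to any subspace $U\subset V$. Hence, for every $d\ge0$, there is a comparison functor
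\begin{equation}\label{comparison}
\gamma:\Phi_a(V)\longrightarrow T_d\Phi_a(V)=\lim_{U\subset V,\ \dim U\le d}\Phi_a(U),
\end{equation}
where the limit takes account of the topology of the Grassmannians. We allow $V=\RR^\infty$, in which case the source consists of $E_\infty$-algebras. The target depends only on the rows $a,\dots,a+d$, the actions of orthogonal groups on them, and the forgetful functors between them. Our main result (Theorems \ref{main} and \ref{sharp}) is that \emph{$\gamma$ is an equivalence for every $V$ and every $n$-truncated $\C$ if and only if}
\begin{equation}\label{range}
a(d+1)+\frac{d(d+3)}{2}\ \ge\ n+2 .
\end{equation}
When the inequality fails, $\gamma$ is not essentially surjective for any $V$ of dimension greater than $d$, even for groupal $n$-groupoids.

For $d=0$ the inequality reads $a\ge n+2$, and we recover the stabilisation hypothesis. For $d=1,2,3$ it reads $n\le2a$, $n\le3a+3$ and $n\le4a+7$. The case $d=1$ says that the classical pattern holds exactly for $n\le 2a$. In this range a lift of an $E_a$-algebra to an $E_{a+k}$-algebra is a $\ZZ/2$-equivariant map from $S^{k-1}$ to the space of its lifts to an $E_{a+1}$-algebra. This is an analogue for higher categories of Haefliger's description of embeddings in the metastable range \cite{Hae}. In the other extreme case $a=0$, the left side of (\ref{range}) is quadratic in $d$. Thus the column $n=100$ becomes constant in row $102$, but all of it is determined by the rows up to $13$. To our knowledge the cases $d\ge1$ are new, apart from the low-dimensional descriptions recalled above.

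\begin{remark*}
The stabilisation hypothesis has been refined in other directions. Schlank and Yanovski \cite{SY} estimate the connectivity of tensor products of $\infty$-operads. Barkan \cite{Bar} and Liu \cite{Liu} bound the \emph{arity} of the coherence data for $E_k$-algebras in a truncated category. Here we bound the \emph{dimension} of the configurations which parametrise these data. The work closest to our descent theorem concerns homotopy quotients of little discs operads by a group acting freely on the unit sphere: see Drummond-Cole \cite{DC}, Khoroshkin and Willwacher \cite{KW}, and Dotsenko, Hoefel, Shadrin and Solomadin \cite{DHSS}.
\end{remark*}

The text has three parts. Part \ref{part:prelim} collects general facts. In Section \ref{sec:pairs} we give a criterion for a pair of spaces to be highly connected. In Section \ref{sec:kan} we define $T_d$ and compute the corresponding colimits. The indexing categories are borrowed from the orthogonal calculus of Weiss \cite{Wei}, and the description of flags by self-adjoint operators is the one used by Vassiliev \cite{Vas}.

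Part \ref{part:flat} contains the geometry. Section \ref{sec:operads} recalls the Fulton--MacPherson operad and the filtration of an operad by arity, which we use as in \cite{GW}. In Section \ref{sec:flat} we introduce the suboperad of \emph{flat} configurations, those which have rank at most $d$ at every scale. We prove that its algebras are precisely the compatible families of non-unital algebras (Theorem \ref{descent}). The main observation is Lemma \ref{stratum}: a configuration of rank $d+1$ can be stretched and sheared in $a(d+1)+d(d+3)/2$ independent ways, and none of them makes two points collide. The use of polar decomposition on the strata of a rank filtration is in the spirit of Miller's splitting of Stiefel manifolds \cite{Mil}.

In Part \ref{part:stab} we return to the periodic table. Section \ref{sec:main} proves the stabilisation theorem and its sharpness, and Section \ref{sec:app} derives consequences. For instance, after inverting $2$, every $n$-truncated $E_k$-algebra with $n\le2k-4$ has an $E_\infty$-structure extending its $E_{k-1}$-structure. The stabilisation hypothesis gives this only for $n\le k-2$.

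\part{Pairs of spaces and Kan extensions}\label{part:prelim}

This part does not involve operads. We use the language of $\infty$-categories as in \cite{HA}, and write $\C^\simeq$ for the space of objects of $\C$.

\section{Highly connected pairs}\label{sec:pairs}

\subsection{Truncated maps}
A map of spaces is \emph{$t$-truncated} if its homotopy fibres are $t$-truncated. For $t\le-2$ this means that it is a weak equivalence, and for $t=-1$ that it is an inclusion of components. Such maps are closed under composition, base change and limits. If $g$ and $gf$ are $t$-truncated then so is $f$.

A pair $(X,A)$ is \emph{$(m-1)$-connected} if every map $(D^i,S^{i-1})\to(X,A)$ with $i<m$ is homotopic relative to $S^{i-1}$ to a map into $A$.

\begin{lemma}\label{obstruction}
Let $G$ be a finite group, $(X,A)$ an $(m-1)$-connected pair of free $G$-CW complexes, and $Y$ an $n$-truncated $G$-space. Then the restriction $\Map^G(X,Y)\to\Map^G(A,Y)$ is $(n-m)$-truncated.
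\end{lemma}

\begin{proof}
Up to equivariant homotopy equivalence, $X$ is obtained from $A$ by attaching cells $G\times D^i$ with $i\ge m$. Each cell contributes a base change of the map $\Map(D^i,Y)\to\Map(S^{i-1},Y)$, which is $(n-i)$-truncated.
\end{proof}

\subsection{Semialgebraic pairs}\label{sec:semialg}
A compact semialgebraic set can be triangulated compatibly with any finite collection of semialgebraic subsets \cite[Section 9.2]{BCR}. If a finite group acts linearly on the ambient space and freely on the set, we get an equivariant triangulation by triangulating the quotient. We will also need the following case of Smale's Vietoris theorem \cite{Sma}: a continuous semialgebraic map between compact semialgebraic sets, all of whose fibres are contractible, is a weak equivalence.

\begin{lemma}\label{bundle}
Let $(X,A)$ be a pair of compact semialgebraic sets. Suppose that $X\setminus A$ is homeomorphic to a finite disjoint union of total spaces of vector bundles of rank at least $m$ over smooth manifolds. Then $(X,A)$ is $(m-1)$-connected.
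\end{lemma}

\begin{proof}
Write $E=X\setminus A\to B$ for the bundle, and give it a Euclidean metric. Let $N$ be an open neighbourhood of $A$ which deformation retracts onto $A$. Since $X\setminus N$ is a compact subset of $E$, there are $\rho>0$ and a compactly supported function $\chi:B\to[0,1]$ such that every $v\in X\setminus N$, lying over $b\in B$, satisfies $\chi(b)=1$ and $|v|<\rho$. Let $Z\subset E$ be the zero section over the support of $\chi$.

Take $f:(D^i,S^{i-1})\to(X,A)$ with $i<m$. By transversality, a homotopy supported in a compact subset of $f^{-1}(E)$ makes $f$ miss $Z$. Over the support of $\chi$ put
$$h_t(v)=v+t\,\chi(b)\max(0,\rho-|v|)\,\frac{v}{|v|},\qquad 0\le t\le1,$$
and let $h_t$ be the identity elsewhere. This homotopy is stationary outside a compact subset of $E$, so it is continuous on $X\setminus Z$ and fixes $A$. The image of $h_1$ lies in $N$. Finally, retract $N$ onto $A$.
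\end{proof}

Let $V\ne0$ be a finite-dimensional inner product space. Denote by $P_d(V)$ the space of self-adjoint operators $T$ on $V$ with $0\le T\le1$, $\|T\|=1$ and $\rk T\le d$.

\begin{corollary}\label{forms}
For $d\ge1$ the space $P_d(V)$ is $\bigl(d(d+3)/2-2\bigr)$-connected.
\end{corollary}

\begin{proof}
The space $P_{\dim V}(V)$ is contractible, since rescaling identifies it with the convex set of nonnegative operators of trace $1$. Rescale an operator of rank $j$ so that it has determinant $1$ on its image, and take its logarithm there. This identifies $P_j(V)\setminus P_{j-1}(V)$ with a vector bundle of rank $j(j+1)/2-1$ over the Grassmannian of $j$-planes. For $j>d$ this rank is at least $d(d+3)/2$, and Lemma \ref{bundle} applies.
\end{proof}

\section{Kan extensions along inner product spaces}\label{sec:kan}

\subsection{The approximations $T_d$}\label{sec:Td}
Let $\J$ be the topological category of finite-dimensional real inner product spaces and linear isometric embeddings. Let $\J_{\le d}$ be its full subcategory on the spaces of dimension at most $d$.

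\begin{definition}
Let $\Phi$ be a functor from $\J^{op}$ to spaces or to $\infty$-categories. We denote by $T_d\Phi$ the right Kan extension of the restriction of $\Phi$ to $\J_{\le d}^{op}$. Thus $T_d\Phi(V)$ is the limit of $\Phi$ over the opposite of the slice $\J_{\le d}/V$.
\end{definition}

Taking images identifies this slice with the poset $\G_d(V)$ of subspaces of $V$ of dimension at most $d$, topologised as a disjoint union of Grassmannians. We call an object of $T_d\Phi(V)$ a \emph{compatible family}. We also put $\Phi(\RR^\infty)=\lim_k\Phi(\RR^k)$, and similarly for $T_d\Phi$. Since infinite Stiefel manifolds are contractible, the colimit of the slices $\J_{\le d}/\RR^k$ is $\J_{\le d}$. Hence $T_d\Phi(\RR^\infty)$ is the limit of $\Phi$ over $\J_{\le d}^{op}$.

A point of the geometric realisation of $\G_d(V)$ is a chain $U_0\subsetneq\dots\subsetneq U_p$ with positive weights $t_i$ of sum $1$. We associate to it the operator
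\begin{equation}\label{spectral}
T=t_0\pi_{U_0}+\dots+t_p\pi_{U_p},
\end{equation}
where $\pi_U$ is the orthogonal projection onto $U$. By the spectral theorem and compactness, this is a homeomorphism onto the space of self-adjoint $T$ with $0\le T\le1$ and $\rk T\le d$. Under it $U_0=\ker(1-T)$. In particular, the subposet of nonzero subspaces has realisation $P_d(V)$.

\begin{lemma}\label{origin}
Let $V\neq0$ be finite-dimensional, and let $\Phi$ take values in spaces.
\begin{enumerate}
\item The fibre of $T_1\Phi(V)\to\Phi(0)$ over a point $x$ is $\Map^{\ZZ/2}(S(V),\Phi_x)$. Here $S(V)$ is the unit sphere with the antipodal action, and $\Phi_x$ is the fibre of $\Phi(\RR)\to\Phi(0)$ with the action of $O(1)=\ZZ/2$.
\item Let $d\ge1$, and let $\Phi\to\Phi'$ be an equivalence on nonzero spaces and $n$-truncated on the zero space. Then $T_d\Phi(V)\to T_d\Phi'(V)$ is $\bigl(n-d(d+3)/2\bigr)$-truncated.
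\end{enumerate}
\end{lemma}

\begin{proof}
The poset $\G_d(V)$ is obtained from the poset of nonzero subspaces by adjoining an initial object. Therefore
$$T_d\Phi(V)\simeq\Bigl(\lim_{U\ne0}\Phi(U)\Bigr)\times_{\Map(P_d(V),\Phi(0))}\Phi(0).$$
For $d=1$ the limit is the space of sections of the bundle $S(V)\times_{\ZZ/2}\Phi(\RR)$ over the projective space $P_1(V)$. This gives (1).

The formula also shows that the map in (2) is a base change of
$$\Phi(0)\to\Map(P_d(V),\Phi(0))\times_{\Map(P_d(V),\Phi'(0))}\Phi'(0).$$
Over a point of $\Phi'(0)$ this is the diagonal $Y\to\Map(P_d(V),Y)$ of an $n$-truncated space $Y$. Apply Corollary \ref{forms} and Lemma \ref{obstruction} to the inclusion of $P_d(V)$ into its cone.
\end{proof}

\subsection{Colimits over subspaces}
Fix finite-dimensional vector spaces $M_0$ and $M_1$. Suppose that for each $V\in\J$ we are given a compact semialgebraic set
$$Z(V)\subset M_0\oplus\Hom(M_1,V).$$
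Assume that for every isometric embedding $\varphi:U\to V$ we have $(p,q)\in Z(U)$ if and only if $(p,\varphi q)\in Z(V)$. Then $Z$ is a continuous functor on $\J$.

\begin{lemma}\label{colimit}
The canonical map from the homotopy colimit of $Z$ over $\J_{\le d}/V$ to $Z_{\le d}(V)=\{(p,q)\in Z(V):\rk q\le d\}$ is a weak equivalence.
\end{lemma}

\begin{proof}
The homotopy colimit is the realisation of the nerve of the topological category whose objects are triples $(j,\varphi,z)$ with $j\le d$, $\varphi\in\J(\RR^j,V)$ and $z\in Z(\RR^j)$. Map it to the topological poset of pairs $(U,z)$ with $U\in\G_d(V)$ and $z\in Z(U)$, in which $(U,z)\le(U',z')$ when $U\subset U'$ and $z=z'$. Both nerves are Segal spaces, because the source maps are fibre bundles. The functor is fully faithful, and on objects it is a disjoint union of principal $O(j)$-bundles. So it is a Dwyer--Kan equivalence of Segal spaces, and induces an equivalence of realisations \cite{Rez}.

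By (\ref{spectral}) the realisation of the poset of pairs is the compact semialgebraic set
$$\{(T,p,q):\ 0\le T\le1,\ \rk T\le d,\ (p,q)\in Z(V),\ Tq=q\}.$$
The canonical map forgets $T$. Its fibre over $(p,q)\in Z_{\le d}(V)$ consists of the operators $\pi+T'$, where $\pi$ is the projection onto the image of $q$, and $T'$ is an operator on the orthogonal complement with $0\le T'\le1$ and $\rk T'\le d-\rk q$. Scaling $T'$ contracts the fibre to $\pi$. Smale's theorem finishes the proof.
\end{proof}

\part{The operad of flat configurations}\label{part:flat}

Here we treat algebras without units. Units are restored in Part \ref{part:stab}.

\section{Little discs and Fulton--MacPherson operads}\label{sec:operads}

\subsection{Algebras over little discs}\label{sec:discs}
All operads are one-coloured topological operads, with the model structure of \cite{BM}. We write $\Alg_\Po(\C)$ for the $\infty$-category of algebras over the $\infty$-operad associated to $\Po$. An object $X\in\C$ has an endomorphism operad with $\End_X(r)\simeq\Map_\C(X^{\otimes r},X)$. We use two standard facts, which rest on the comparison of models for $\infty$-operads \cite{CM,CHH}.
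\begin{enumerate}
\item[(A1)] The fibre of $\Alg_\Po(\C)^\simeq\to\C^\simeq$ over $X$ is, naturally in $\Po$, the derived mapping space from $\Po$ to $\End_X$.
\item[(A2)] For every small $\infty$-category $K$ there is a natural equivalence
$$\Map(K,\Alg_\Po(\C))\simeq\Alg_\Po(\Fun(K,\C))^\simeq.$$
\end{enumerate}
Notice that $\Fun(K,\C)$, with the pointwise tensor product, is $n$-truncated if $\C$ is.

For $E\in\J$ let $\Di_E$ be the operad of little discs in $E$. An operation of arity $r\ge0$ is a list of centres $x_i\in E$ and radii $t_i>0$ with $|x_i|+t_i\le1$ and $|x_i-x_j|\ge t_i+t_j$ for $i\ne j$. An isometric embedding acts on the centres and keeps the radii, so $E\mapsto\Di_E$ is a continuous functor. An \emph{$E_k$-algebra} is an algebra over $\Di_{\RR^k}$, and the $\infty$-category of $E_\infty$-algebras is the limit over $k$ of those of $E_k$-algebras \cite[Corollary 5.1.1.5]{HA}.

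Let $\Di^{nu}_E$ be obtained from $\Di_E$ by removing the operation of arity $0$. For $E\ne0$, an algebra $X$ over $\Di_E^{nu}$ is \emph{quasi-unital} if its binary multiplication has a two-sided unit in the homotopy category of $\C$. This condition is preserved and reflected by restriction to a nonzero subspace of $E$. We need two results of Lurie.
\begin{enumerate}
\item[(U1)] For $E\ne0$ the map $\Alg_{\Di_E}(\C)^\simeq\to\Alg_{\Di_E^{nu}}(\C)^\simeq$ is the inclusion of the components of quasi-unital algebras \cite[Theorem 5.4.4.5]{HA}.
\item[(U2)] If $\C$ has finite coproducts over which the tensor product distributes, the forgetful functor $\Alg_{\Di_E}(\C)\to\Alg_{\Di_E^{nu}}(\C)$ has a left adjoint $Y\mapsto Y_+$. It is characterised by the fact that the unit of $Y_+$ and the map $Y\to Y_+$ exhibit $Y_+$ as the coproduct $1\sqcup Y$ in $\C$ \cite[Proposition 5.4.4.8]{HA}.
\end{enumerate}

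\subsection{Screens}\label{sec:FM}
For a finite set $S$ let $W_S=\{t\in\RR^S:\sum t_i=0\}$. A family $(x_i)_{i\in S}$ of points of $E$, taken up to translation, is the same as a linear map $W_S\to E$, $t\mapsto\sum t_ix_i$. Let $C_E(r)$ be the space of configurations of $r\ge2$ distinct points in $E$, up to translation and positive scaling. For $x\in C_E(r)$ and $S\subset[r]=\{1,\dots,r\}$ with $|S|\ge2$, let $x_S$ be the restriction of $x$ to $W_S$, normalised to have Hilbert--Schmidt norm $1$. The \emph{Fulton--MacPherson space} $\FM_E(r)$ is the closure of $C_E(r)$ in $\bigoplus_S\Hom(W_S,E)$. We put $\FM_E(0)=\emptyset$ and $\FM_E(1)=*$.

The following facts are classical \cite{GJ,Sal,LV}. The spaces $\FM_E(r)$ are compact and semialgebraic, the symmetric groups $\Sigma_r$ act freely on them, and they form an operad with semialgebraic composition maps. As an operad in sets, $\FM_E$ is freely generated by the \emph{interior} points, that is, by the $C_E(r)$. So a point $x$ is a tree whose vertices are labelled by interior points, called the \emph{screens} of $x$. Each screen determines, and is determined by, the coordinate $x_S$, where $S$ is the set of leaves above the corresponding vertex. Every other coordinate is obtained from the screen at which $S$ branches by precomposition with a linear map and normalisation. We write $\partial\FM_E(r)$ for the closed set of points with more than one screen.

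The operad $\FM_E$ is a continuous functor of $E\in\J$. Salvatore \cite[Proposition 3.9]{Sal} constructs a weak equivalence from the Boardman--Vogt resolution of the little discs operad to the Fulton--MacPherson operad. We use it only without operations of arity $0$, where it gives weak equivalences
$$\Di^{nu}_E\longleftarrow W\Di^{nu}_E\longrightarrow\FM_E .$$
The right map shrinks the discs according to the lengths of the edges, composes them, and records the centres. This recipe commutes with isometric embeddings. Hence $\Di^{nu}_E$ and $\FM_E$ are equivalent as functors of $E$, and we identify their algebras.

\subsection{Admissible suboperads}

\begin{definition}
A suboperad $\Po\subset\FM_E$ is \emph{admissible} if each $\Po(r)$ is compact and semialgebraic, and all screens of a point of $\Po$ belong to $\Po$. We put $\partial\Po(r)=\Po(r)\cap\partial\FM_E(r)$.
\end{definition}

Let $\Po\subset\Po'$ be admissible, and let $\Po_r$ be the suboperad generated by $\Po$ and the operations of $\Po'$ of arity at most $r$. Then $\Po_1=\Po$, and $\Po'$ is the colimit of the $\Po_r$. If $\Po$ is the trivial operad we write $\mathrm{sk}_r\Po'$ for $\Po_r$.

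\begin{lemma}\label{cells}
Admissible suboperads are cofibrant. For every operad $\Qo$ and $r\ge2$ there is a pullback square, in which the vertical maps are Serre fibrations:
$$\xymatrix{
\Map(\Po_r,\Qo)\ar[r]\ar[d]&\Map^{\Sigma_r}(\Po'(r),\Qo(r))\ar[d]\\
\Map(\Po_{r-1},\Qo)\ar[r]&\Map^{\Sigma_r}(\partial\Po'(r)\cup\Po(r),\Qo(r)).}$$
\end{lemma}

\begin{proof}
We have $\Po_{r-1}(r)=\partial\Po'(r)\cup\Po(r)$, and all the spaces $\Po_r(s)$ are compact. As an operad in sets, $\Po_r$ is obtained from $\Po_{r-1}$ by freely adjoining the points of $\Po'(r)\setminus\Po_{r-1}(r)$. So a map $\Po_{r-1}\to\Qo$, together with an equivariant extension of its component of arity $r$ over $\Po'(r)$, determines a unique map $\Po_r\to\Qo$ of operads in sets.

This map is continuous. Indeed, composition exhibits $\Po_r(s)$ as a quotient of a finite disjoint union of products of the compact spaces $\Po'(r)$ and $\Po_{r-1}(j)$, and on each product our map is given by composition in $\Qo$. Thus $\Po_{r-1}\to\Po_r$ is a pushout of the free operad on the inclusion $\Po_{r-1}(r)\subset\Po'(r)$. By Subsection \ref{sec:semialg} this inclusion is a pair of free $\Sigma_r$-CW complexes, and all the assertions follow.
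\end{proof}

\section{Flat configurations}\label{sec:flat}

\subsection{Definition and connectivity}

\begin{agreement}
From now on $a,d\ge0$ are integers with $a+d\ge1$, and
$$m=a(d+1)+\frac{d(d+3)}{2}.$$
We write $\FM_{a,V}$ for $\FM_{\RR^a\oplus V}$. The \emph{rank} of a linear map $(p,q):W_S\to\RR^a\oplus V$ means the rank of $q$.
\end{agreement}

\begin{definition}
A point of $\FM_{a,V}(r)$ is \emph{flat} if all its screens have rank at most $d$. We denote the suboperad of flat points by $\Fl_V\subset\FM_{a,V}$.
\end{definition}

Equivalently, $x$ is flat if all the $x_S$ have rank at most $d$. This condition is closed and semialgebraic, so $\Fl_V$ is admissible. It is a continuous functor of $V$, and $\Fl_U=\FM_{a,U}$ when $\dim U\le d$. Notice that different screens of a flat point may lie in different subspaces.

\begin{lemma}\label{stratum}
For $j\ge1$, the space $C_j(r)$ of interior points of $\FM_{a,V}(r)$ of rank exactly $j$ is the total space of a vector bundle of rank $aj+j(j+1)/2-1$ over a smooth manifold. For $j>d$ this rank is at least $m$.
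\end{lemma}

\begin{proof}
Let $W=W_{[r]}$ and let $(p,q):W\to\RR^a\oplus V$ have rank $j$. Put $L=(\ker q)^\perp$, and write $p'$ and $p''$ for the restrictions of $p$ to $L^\perp$ and $L$. By polar decomposition $q|_L=us$, where $s$ is a positive definite operator on $L$ and $u:L\to V$ is an isometric embedding. We use the freedom of scaling to make $\det s=1$. Then $h=\log s$ is an arbitrary traceless self-adjoint operator on $L$.

The $i$-th and $k$-th points coincide if and only if $e_i-e_k\in L^\perp$ and $p'(e_i-e_k)=0$. This condition is closed, and it involves neither $h$ nor $p''$. Let $B$ be the open set of the manifold of all triples $(L,u,p')$ on which no two points coincide. Then $C_j(r)$ is the vector bundle over $B$ whose fibre consists of all pairs $(p'',h)$. This fibre has dimension $aj+j(j+1)/2-1$, which equals $m$ for $j=d+1$.
\end{proof}

\begin{proposition}\label{connectivity}
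For every $r\ge2$ the pairs
$$\bigl(\FM_{a,V}(r),\ \partial\FM_{a,V}(r)\cup\Fl_V(r)\bigr)\qquad\text{and}\qquad\bigl(\FM_{a,V}(r),\ \Fl_V(r)\bigr)$$
are $(m-1)$-connected.
\end{proposition}

\begin{proof}
Let $X_j$ be the union of $\partial\FM_{a,V}(r)$ and the set of $x$ for which $x_{[r]}$ has rank at most $j$. This set is compact and semialgebraic. We have $X_d=\partial\FM_{a,V}(r)\cup\Fl_V(r)$ and $X_j\setminus X_{j-1}=C_j(r)$. The first assertion follows from Lemmas \ref{stratum} and \ref{bundle}.

For the second, add the non-flat points to $\Fl_V(r)$ in decreasing order of the number of screens and, for a fixed number of screens, in increasing order of the sum of their ranks. Each stage is closed, because the points with at least $t$ screens form a closed set and rank is lower semicontinuous. Each step adds a finite disjoint union of products of manifolds $C_j(s)$, with $j>d$ in at least one factor. Lemma \ref{bundle} applies again.
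\end{proof}

\begin{corollary}\label{restriction}
If $\C$ is $n$-truncated, then the restriction map
$$\Alg_{\FM_{a,V}}(\C)^\simeq\to\Alg_{\Fl_V}(\C)^\simeq$$
is $(n-m)$-truncated.
\end{corollary}

\begin{proof}
By (A1) it suffices to consider $\Map(\FM_{a,V},\Qo)\to\Map(\Fl_V,\Qo)$ for an operad $\Qo$ whose spaces are $n$-truncated. Lemma \ref{cells}, applied to $\Fl_V\subset\FM_{a,V}$, presents this map as the limit of a tower. Each stage is $(n-m)$-truncated by Proposition \ref{connectivity} and Lemma \ref{obstruction}.
\end{proof}

\subsection{Descent}
The next theorem needs no truncation hypothesis. It says that $\Fl_V$ is the homotopy colimit of the operads $\FM_{a,U}$ over the subspaces $U\subset V$ of dimension at most $d$.

\begin{theorem}\label{descent}
For every symmetric monoidal $\infty$-category $\C$ and every $V\in\J$, restriction is an equivalence
$$\Alg_{\Fl_V}(\C)\longrightarrow\lim_{U\in\G_d(V)^{op}}\Alg_{\FM_{a,U}}(\C).$$
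\end{theorem}

\begin{proof}
By (A2) it is enough to treat spaces of objects. Since $\G_d(V)$ has an initial object, we may then work over a fixed object of $\C$. By (A1) and Lemma \ref{cells} it remains to show that for every operad $\Qo$ and every $r\geq 1$ the map
\begin{equation}\label{skeleta}
\Map(\mathrm{sk}_r\Fl_V,\Qo)\to\holim_U\Map(\mathrm{sk}_r\FM_{a,U},\Qo)
\end{equation}
is a weak equivalence. For $r=1$ both sides are contractible. Let $r\ge2$, and abbreviate $\Map^{\Sigma_r}(Z,\Qo(r))$ to $M(Z)$.

Let $G\subset\FM_{a,V}(r)$ be the union of the $\FM_{a,U}(r)$ over $U\in\G_d(V)$, and let $\partial G=G\cap\partial\FM_{a,V}(r)$. Apply Lemma \ref{colimit}, with $M_1=\bigoplus_SW_S$, to the functors $U\mapsto\FM_{a,U}(r)$ and $U\mapsto\partial\FM_{a,U}(r)$. It shows that their homotopy colimits are $G$ and $\partial G$. Now take the homotopy limit over $U$ of the squares of Lemma \ref{cells}. We find that the target of (\ref{skeleta}) is the homotopy pullback
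$$\Bigl(\holim_U\Map(\mathrm{sk}_{r-1}\FM_{a,U},\Qo)\Bigr)\times_{M(\partial G)}M(G).$$

An interior point has a single screen, so it is flat if and only if it lies in $G$. Therefore $\Fl_V(r)$ is the union of the compact semialgebraic sets $G$ and $\partial\Fl_V(r)$, and their intersection is $\partial G$. It follows that
$$M(\Fl_V(r))\simeq M(\partial\Fl_V(r))\times_{M(\partial G)}M(G).$$
By Lemma \ref{cells} the source of (\ref{skeleta}) is then the homotopy pullback
$$\Map(\mathrm{sk}_{r-1}\Fl_V,\Qo)\times_{M(\partial G)}M(G).$$
These identifications are compatible with restriction, and the theorem follows by induction on $r$.
\end{proof}

\begin{remark}
It is essential that the colimit is formed in operads and not separately in each arity. For $a=0$, $d=1$, $V=\RR^2$ and $r=3$, the space $G$ of collinear configurations has three components, whereas $\Fl_V(3)$ is connected. For this reason we claim no analogue of our theorems for the higher braided operads of \cite{BW} themselves, whose underlying collections see the configuration spaces one arity at a time.
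\end{remark}

\begin{remark}
Let $a=0$ and $d=1$. Forgetting the direction of each screen maps $\Fl_V(r)$ onto the real moduli space $\overline{\mathcal M}_{0,r+1}(\RR)$, with products of spheres $S(V)$ as fibres. So, as $\dim V$ grows, this case of Theorem \ref{descent} corresponds to the description of the mosaic operad as a homotopy quotient of $E_1$ in \cite[Corollary 2.3.1]{KW}.
\end{remark}

\part{The periodic table}\label{part:stab}

We now prove the results announced in the Introduction. As there, $\Phi_a(V)$ is the $\infty$-category of $\Di_{\RR^a\oplus V}$-algebras in $\C$, and $\gamma$ is the functor (\ref{comparison}).

\section{Stabilisation of higher order}\label{sec:main}

\subsection{The stabilisation theorem}

\begin{theorem}\label{main}
Let $\C$ be an $n$-truncated symmetric monoidal $\infty$-category, and let $V$ be finite-dimensional or $\RR^\infty$. Then
$$\gamma:\Phi_a(V)\to T_d\Phi_a(V)$$
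induces an $(n-m)$-truncated map on spaces of objects. If $m\ge n+2$, then $\gamma$ is an equivalence of $\infty$-categories.
\end{theorem}

\begin{proof}
The second assertion follows from the first by (A2). The case $V=\RR^\infty$ follows from the finite-dimensional case by taking a limit, and the case $V=0$ is trivial. So assume $0<\dim V<\infty$, and put
$$A(U)=\Phi_a(U)^\simeq,\qquad N(U)=\Alg_{\FM_{a,U}}(\C)^\simeq .$$
By Theorem \ref{descent} and Corollary \ref{restriction}, the map $N(V)\to T_dN(V)$ is $(n-m)$-truncated.

Define a subfunctor $A'\subset N$ as follows. If $\RR^a\oplus U\ne0$, let $A'(U)$ consist of the quasi-unital algebras. If $\RR^a\oplus U=0$, let $A'(U)=N(U)=\C^\simeq$. Then $T_dA'(V)$ is a union of components of $T_dN(V)$. Since $a+d\ge1$, there is some $U\in\G_d(V)$ with $\RR^a\oplus U\neq0$, and quasi-unitality is detected by restriction to it. Hence the preimage of $T_dA'(V)$ in $N(V)$ is $A'(V)$. By (U1) this is $A(V)$. So the composite
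$$A(V)\longrightarrow T_dA(V)\longrightarrow T_dA'(V)$$
is $(n-m)$-truncated.

If $a\ge1$, then $A\simeq A'$ by (U1), and we are done. If $a=0$, the map $A\to A'$ is an equivalence on nonzero spaces. On the zero space it forgets the point $1\to X$ of a pointed object, so its fibres are the $n$-truncated spaces $\Map_\C(1,X)$. In this case $m=d(d+3)/2$, and the second map in the composite is $(n-m)$-truncated by Lemma \ref{origin}(2). Hence so is the first.
\end{proof}

\subsection{Sharpness}
The first obstruction appears in arity $d+2$. Throughout this subsection $r=d+2$, and $\Fl_\infty$ is the union of the operads $\Fl_{\RR^k}$.

\begin{lemma}\label{class}
Let $V=\RR^{d+1}$. There is a class $u\in H^{m-1}(\Fl_\infty(r);\ZZ)$ whose restriction to $\Fl_V(r)$ does not extend to $\FM_{a,V}(r)$.
\end{lemma}

\begin{proof}
The space $W=W_{[r]}$ has dimension $d+1$. Let $K$ be the space of pairs $(p,s)$ of total norm $1$, where $p:W\to\RR^a$ is linear and $s$ is a nonnegative self-adjoint operator on $W$. Let $\partial K$ be the subset where $s$ is singular. Linear interpolation, followed by normalisation, contracts $K$ to the normalisation of $(0,\mathrm{id})$. As in Lemma \ref{stratum}, $K\setminus\partial K\cong\RR^m$. Hence there is $u_0\in H^{m-1}(\partial K)$ whose coboundary generates $H^m(K,\partial K)=H^m_c(\RR^m)\cong\ZZ$.

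For each $k$ define $\theta:\FM_{a,\RR^k}(r)\to K$ by $\theta(x)=(p,\sqrt{q^*q})$, where $x_{[r]}=(p,q)$. For a proper subset $S\subset[r]$ we have $\dim W_S\le d$, so $x$ is flat if and only if $q$ is not injective. Thus $\theta^{-1}(\partial K)=\Fl_{\RR^k}(r)$. These maps are compatible as $k$ varies, and we put $u=\theta^*u_0$.

If $q$ is injective then no two points coincide, and $x$ is an interior point. So for $V=\RR^{d+1}$ polar decomposition identifies $\theta$, over $K\setminus\partial K$, with the projection $\RR^m\times O(d+1)\to\RR^m$. This projection is injective on compactly supported cohomology. Therefore the coboundary of the restriction of $u$ is nonzero in $H^m(\FM_{a,V}(r),\Fl_V(r))$.
\end{proof}

A unital algebra in spaces with a binary multiplication is \emph{groupal} if its monoid of components is a group.

\begin{theorem}\label{sharp}
Let $n\ge m-1$, and let $\C$ be the $\infty$-category of $n$-groupoids or of weak $n$-categories, with the cartesian product. Then $\gamma$ is not essentially surjective for any $V$ with $d<\dim V\le\infty$. A compatible family outside its essential image can be chosen to consist of groupal $(m-1)$-groupoids.
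\end{theorem}

\begin{proof}
Groupoids of dimension $m-1$ form a full subcategory of $\C$ closed under products, so we may assume that $n=m-1$ and that $\C$ consists of $n$-groupoids. It suffices to construct a groupal family over $\RR^\infty$ whose restriction to $V=\RR^{d+1}$ is not in the image of $\gamma$.

Consider the free $\Fl_\infty$-algebra in simplicial abelian groups on generators $y_1,\dots,y_r$, modulo the terms of weight greater than $r$:
$$\bigoplus_{s=1}^r\bigl(\ZZ[\Sing\Fl_\infty(s)]\otimes(\ZZ^r)^{\otimes s}\bigr)_{\Sigma_s}.$$
The part which contains each generator exactly once is the direct summand $\ZZ[\Sing\Fl_\infty(r)]$. Let $Y$ be the $n$-truncation of this algebra. It is an $\Fl_\infty$-algebra in the symmetric monoidal $\infty$-category $\mathcal D$ of connective $n$-truncated $\ZZ$-modules, and so it gives a compatible family of non-unital algebras in $\mathcal D$.

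By the characterisation in (U2), adjoining a unit commutes with restriction to subspaces. We obtain a compatible family of unital structures on $Y_+=\ZZ\oplus Y$, and a map of non-unital families $Y\to Y_+$. Apply the lax symmetric monoidal functor $\Omega^\infty$, and let $X\subset\Omega^\infty Y_+$ be the union of the components in $1+\pi_0Y$. Since $\pi_0Y$ is a nilpotent ideal of $\pi_0Y_+$, these components form a group under multiplication. Hence $X$ carries a compatible family of groupal structures.

By Theorem \ref{descent}, the non-unital families over $V$ make $Y_+$ and $X$ into $\Fl_V$-algebras, and $Y\to Y_+$ and $X\to\Omega^\infty Y_+$ into maps of $\Fl_V$-algebras. For $z_1,\dots,z_r\in\pi_0Y_+$, evaluation of the operations defines an element
$$\psi(z_1,\dots,z_r)\in[\Fl_V(r),\Omega^\infty Y_+]$$
of an abelian group of homotopy classes, and $\psi$ is additive in each variable. Let $H$ be the subgroup of classes which extend over $\FM_{a,V}(r)$.

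Suppose that the family on $X$ is in the image of $\gamma$. Then the $\Fl_V$-algebra $X$ is the restriction of an $\FM_{a,V}$-algebra. So $\psi(z_1,\dots,z_r)\in H$ whenever all the $z_i$ lie in $1+\pi_0Y$. Writing $y_i=(1+y_i)-1$ and expanding, we get $\psi(y_1,\dots,y_r)\in H$. But this element is computed in $Y$, where it is the Hurewicz map
$$\Fl_V(r)\to\Omega^\infty\tau_{\le n}\ZZ[\Sing\Fl_\infty(r)]$$
into a direct summand. The class $u$ has degree $n$, so it is represented by a map from this summand to $\ZZ[n]$. Composing with it, we see that the restriction of $u$ to $\Fl_V(r)$ extends over $\FM_{a,V}(r)$. This contradicts Lemma \ref{class}.
\end{proof}

\section{The unstable rows}\label{sec:app}

\subsection{The metastable range}
For an $E_a$-algebra $A$ in $\C$ and $1\le k\le\infty$, let $\Lift_k(A)$ be the space of its extensions to an $E_{a+k}$-algebra, that is, the fibre of $\Phi_a(\RR^k)^\simeq\to\Phi_a(0)^\simeq$ over $A$. Reflection in the last coordinate gives an action of $\ZZ/2$ on $\Lift_1(A)$, which we call \emph{reversal}.

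\begin{theorem}\label{metastable}
Let $A$ be an $E_a$-algebra in an $n$-truncated $\C$. The natural map
$$\Lift_k(A)\to\Map^{\ZZ/2}\bigl(S^{k-1},\Lift_1(A)\bigr)$$
is an equivalence if $n\le2a$. In particular, in this range $\Lift_\infty(A)$ is the space of homotopy fixed points of reversal. If $n=2a+1$, the map is an inclusion of components, and for each $k\ge2$ there are $\C$ and $A$ for which it is not surjective.
\end{theorem}

\begin{proof}
For $d=1$ we have $m=2a+2$. Combine Theorems \ref{main} and \ref{sharp} with Lemma \ref{origin}(1).
\end{proof}

\begin{example}
An equivariant map from $S^1$ is a point together with a path to its reverse. So for $a=1$ and $n\le2$, Theorem \ref{metastable} is the operadic form of the classical descriptions of syllepses and symmetries. For $n=3$ the pattern breaks. A braided monoidal $3$-category, equipped with an equivalence from its braiding to the reverse braiding, need not come from a $3$-tuply monoidal $3$-category. If it does, then it does so in an essentially unique way. The missing datum is thus an additional axiom.
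\end{example}

\begin{example}
Let $a\ge1$ and let $Z$ be a pointed $(a-1)$-connected space with $\pi_iZ=0$ for $i>3a$. By the recognition principle \cite{May}, the points of $\Lift_k(\Omega^aZ)$ are the $k$-fold deloopings of $Z$. Hence $Z$ is a $k$-fold loop space if and only if its space of single deloopings receives an equivariant map from $S^{k-1}$. It is an infinite loop space if and only if reversal has a homotopy fixed point. By Theorem \ref{sharp}, such data need not come from a $k$-fold delooping, $k\ge2$, once we allow $\pi_{3a+1}Z\ne0$.
\end{example}

Call a space $Y$ \emph{local away from $2$} if the map of degree $2$ on $S^1$ induces a self-equivalence of $\Map(S^1,Y)$. Equivalently, squaring is a self-equivalence of each loop space of $Y$. The mapping spaces of a $\ZZ[1/2]$-linear $\infty$-category have this property, as do those of spectra on which $2$ is invertible.

\begin{corollary}
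Let $\C$ be $n$-truncated, with mapping spaces local away from $2$. Let $k\ge3$ and $n\le2k-4$. Then, for every $E_k$-algebra $B$ in $\C$, the underlying $E_{k-1}$-structure of $B$ extends to an $E_\infty$-structure.
\end{corollary}

\begin{proof}
Put $a=k-2$, let $A$ be the underlying $E_a$-algebra of $B$, and let $L$ be the component of $\Lift_1(A)$ containing the underlying $E_{a+1}$-algebra. The $E_{a+2}$-structure gives an equivariant map $S^1\to L$, so $L$ is invariant under reversal. By Theorem \ref{metastable} it suffices to find a section of $L_{h\ZZ/2}\to B\ZZ/2$.

By (U1), (A1) and Lemma \ref{cells}, the space $\Lift_1(A)$ is built from mapping spaces of $\C$ by homotopy limits. So it is local away from $2$. Hence elements of $\pi_1L$ have unique square roots, and $\pi_iL$ is a $\ZZ[1/2]$-module for $i\ge2$.

Choose $g\in\pi_1(L_{h\ZZ/2})$ outside $\pi_1L$, and let $h\in\pi_1L$ be the square root of $g^2$. By uniqueness $ghg^{-1}=h$, so $gh^{-1}$ has order $2$. This splits the extension of fundamental groups and gives a section over the $2$-skeleton. The remaining obstructions lie in the groups $H^{i+1}(\ZZ/2;\pi_iL)$ with $i\ge2$, which vanish.
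\end{proof}

\subsection{The square root law}

\begin{theorem}
Let $\C$ be $n$-truncated and $d(d+3)/2\ge n+2$. For $n\ge1$ one can take $d=\lceil\sqrt{2n}\,\rceil$. Then the functor $V\mapsto\Alg_{\Di_V}(\C)$ is the right Kan extension of its restriction to spaces of dimension at most $d$, and
$$\Alg_{E_\infty}(\C)\simeq\lim_{U\in\J_{\le d}^{op}}\Alg_{\Di_U}(\C).$$
For weak $n$-categories both statements fail if $d\ge1$ and $d(d+3)/2<n+2$.
\end{theorem}

\begin{proof}
This is the case $a=0$ of Theorems \ref{main} and \ref{sharp}.
\end{proof}

For example, the rows up to the braided one determine all $k$-tuply monoidal $n$-categories for $n\le3$. The rows up to $3$ suffice for $n\le7$, and the rows up to $4$ for $n\le12$. Being groupal is detected on any line. So the theorem also identifies spectra with homotopy groups in degrees $0,\dots,n$ with compatible families of groupal $\Di_U$-structures, $\dim U\le d$, on an $n$-type.

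Finally, compatible families can be produced by a strict invariance condition. It forces much more commutativity than the dimension of the discs would suggest.

\begin{corollary}
Let $X$ be a topological algebra over $\Di_{\RR^a\oplus\RR^d}$ whose operations do not change when a configuration of discs is moved by an element of $O(d)$. Then the Postnikov section $\tau_{\le m-2}X$ has an $E_\infty$-structure extending its $E_{a+d}$-structure.
\end{corollary}

\begin{proof}
For $\dim U\le d$, let $\Di_{\RR^a\oplus U}$ act on $X$ through an isometric embedding $U\to\RR^d$. Since $O(d)$ acts transitively on such embeddings, the action is independent of the choice. These actions commute strictly with all morphisms of $\J_{\le d}$, so they define an object of $T_d\Phi_a(\RR^\infty)$ in spaces. Apply the product-preserving functor $\tau_{\le m-2}$ and Theorem \ref{main}.
\end{proof}

For $a=0$ this gives an $E_\infty$-structure through degree $d(d+3)/2-2$. Without invariance, the stabilisation hypothesis provides one through degree $d-2$.

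\renewcommand{\refname}{Bibliography.}
\end{document}
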